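\documentclass[10pt]{IEEEtran} \onecolumn
\usepackage{amsmath,amssymb,amsthm,algorithm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{sigmodel}[theorem]{Model}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand\thetheorem{\arabic{section}.\arabic{theorem}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\new}{\mathrm{new}}
\newcommand{\seg}{\mathrm{seg}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\av}[1]{[\![#1]\!]}
\newcommand{\ip}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\cor}{\operatorname{cor}}
\newcommand{\iso}{\operatorname{iso}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
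\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{Online (and Batch) Robust PCA at the Information-Theoretic Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many outliers an efficient robust principal components' analysis (RPCA) algorithm can correct. An $n\times\alpha$ matrix of rank $r$ has $r(n+\alpha-r)$ degrees of freedom. Hence no method can recover it once more than a fraction $\kappa=(1-r/n)(1-r/\alpha)$ of its entries are corrupted by generic values. Existing guarantees are far from this limit, and none allows both a rank proportional to $n$ and a constant fraction of outliers close to $\kappa$.

We show that the limit can be approached in polynomial time, with exact recovery. The data are Gaussian and lie in a random subspace of dimension proportional to $n$, and the outliers are random and symmetric. If the outlier support persists for $B$ frames at a time, every outlier fraction below $\kappa-2/B$ is corrected, with no lower bound on outlier magnitudes. Without persistence, every fraction below $\kappa$ is corrected once the outliers exceed a constant multiple of a typical data entry. The same holds for online RPCA, where knowledge of the previous subspace raises the limit to an explicit larger value. The proof establishes Gaussian equivalence for iterations that alternate entrywise and singular-value nonlinearities, a property that was recently conjectured. It then shows that one convex program turns the resulting approximate estimate into the exact one.
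\end{abstract}

\section{Introduction}
Robust PCA asks for a low-rank matrix $L$ given $M=L+S$, where the outlier matrix $S$ has unknown support \cite{clmw,cspw}. In video analytics, the columns of $L$ are background images and those of $S$ are foreground objects. In the online version the columns arrive sequentially, and their subspace changes with time.

Zhan, Lois and Vaswani \cite{zlv} gave one of the first complete guarantees for the online problem. Two themes run through their work. Knowledge of the previous subspace should make more outliers tolerable. Also, real outliers stay in place for several frames, which violates the assumptions of the batch guarantees. Behind both lies a basic question: at a given rank, what is the largest fraction of outliers that an efficient algorithm can remove? We answer it for a random model with persistent or large outliers. The answer is the bound obtained by counting parameters, and persistence turns out to help in reaching it.

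\subsection{Problem Definition}
We observe $m_t=\ell_t+x_t+w_t\in\R^n$, the sum of true data, outliers and small noise. A window of $\alpha$ frames gives the $n\times\alpha$ matrix
\[ M=L+S+W. \]
We are given an $n\times r_*$ basis matrix $P_*$ for the previous subspace. The $\ell_t$'s lie in the span of $P_*$ and $r_\new$ unknown new directions. The goal is to recover $L$, exactly if $W=0$. Batch RPCA is the case $r_*=0$.

\subsection{Related Work}
For random supports, principal component pursuit (PCP) corrects a small constant fraction of outliers at rank $O(n/\log^2n)$ \cite{clmw}. With random signs, any fixed fraction below one is allowed at ranks of that order \cite{ganesh}. For arbitrary supports, \cite{hkz,altproj} allow a fraction $O(1/r)$ per row and column. Modified-PCP \cite{modpcp} extends \cite{clmw} to a known $P_*$. The ReProCS guarantee \cite{zlv} and its successors \cite{norst,fast} allow a constant fraction per row. They need a fraction $O(1/r)$ per column and a lower bound on outlier magnitudes.

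Sharp thresholds for convex programs are known when the outliers are sparse in a randomly rotated basis \cite{mt,almt}. These thresholds lie well below the counting bound. For Gaussian measurements of a low-rank matrix, message passing with spectral denoisers has been observed numerically to work near the counting bound \cite{rg,maillard}.

The closest work is by He, Chen, Ma, Zhang and Yuan \cite{he}. They apply orthogonal approximate message passing (OAMP) \cite{oamp,vamp} to RPCA at proportional rank. They compute its phase diagram under a conjectured Gaussian equivalence property. Our first stage is an iteration of this type. The use of James--Stein shrinkage to approach the counting bound for block-sparse vectors is due to Donoho, Johnstone and Montanari \cite{djm}. The linearly corrected nuclear norm in our second stage appears in \cite{mps}.

\subsection{Contributions}
The main contribution is an exact recovery guarantee (Theorem \ref{main} and Corollary \ref{cases}) that approaches an impossibility bound (Theorem \ref{converse}), in both the batch and the online settings. It rests on three results.
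\begin{enumerate}
\item Gaussian equivalence of the kind conjectured in \cite{he} holds for our models (Lemma \ref{ge}).
\item At every noise level, spectral denoising of a low-rank matrix costs no more than its degrees of freedom (Lemma \ref{fisher}).
\item The uncorrupted entries stably determine every small perturbation of $L$ that preserves its rank, up to the counting bound (Lemma \ref{inj}).
\end{enumerate}

\subsection{Notation}
A prime denotes transpose. We write $\|\cdot\|$, $\|\cdot\|_F$, $\|\cdot\|_*$ and $\|\cdot\|_1$ for the operator, Frobenius, nuclear and entrywise $l_1$ norms, and $|H|$ for the entrywise absolute value. A basis matrix has orthonormal columns. For $\phi:[0,\infty)\to\R$ with $\phi(0)=0$, the matrix $\phi(A)$ is obtained by applying $\phi$ to the singular values of $A$. Let $\clip_t(s)=\min(s,t)$. Lipschitz constants of matrix-valued maps refer to $\|\cdot\|_F$.

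The matrix $G$ is $n\times\alpha$ with iid $N(0,1)$ entries, independent of the data. The Gaussian width of a set is $w(\cS)=\E_G\sup_{H\in\cS}\langle G,H\rangle$. Positive constants $c,C$ may depend on the model but not on $n$.

\subsection{Paper organization}
Sec.~\ref{models} gives the models and results, and Sec.~\ref{algo} gives the algorithm. Sec.~\ref{outline} outlines the proof. Sec.~\ref{pf} derives the results from four main lemmas, which are proved in Secs.~\ref{pfge}--\ref{pfexact}. Standard tools, labelled (F1)--(F5), are stated in the Appendix.

\section{Data models and main results}\label{models}

\subsection{Model on the outliers}
Fix an integer $B\ge1$ that divides $\alpha$. Cut each row into \emph{segments} of $B$ consecutive entries.

\begin{sigmodel}\label{outl}
The segments of $S$ are iid copies of a vector $s\in\R^B$, independent of $L$. A segment is zero (\emph{clean}) with probability $1-\delta$, where $0<\delta<1$. The law of $s$ is invariant under signed permutations of the coordinates. Given $s\ne0$, it is a finite mixture of Lipschitz images of a standard Gaussian vector.
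\end{sigmodel}

For example, the entries of a corrupted segment may be iid Gaussian, or have random signs and constant or uniformly distributed magnitudes. Any finite mixture of scales is allowed. The case $B=1$ is the usual Bernoulli support model.

\subsection{Model on $\ell_t$}
\begin{sigmodel}\label{data}
The $n\times(r_*+r_\new)$ basis matrix $[P_*\ P_\new]$ is uniformly distributed, and $\ell_t=[P_*\ P_\new]a_t$. The $a_t$'s are iid $N(0,\Lambda)$, independent of the basis. The matrix $\Lambda=\operatorname{diag}(\Lambda_*,\Lambda_\new)$ is diagonal, with $0\preceq\Lambda\preceq\lambda^+I$ and $\Lambda_\new\succeq\lambda^-I$ for fixed $\lambda^\pm>0$. As $n\to\infty$, the empirical eigenvalue laws of $\Lambda_*$ and $\Lambda_\new$ converge, and
\[ \alpha/n\to\beta,\qquad r_*/n\to\rho_*\ge0,\qquad r_\new/n\to\rho>0,\qquad \rho_*+\rho<\min(1,\beta). \]
\end{sigmodel}

Zeros in $\Lambda_*$ represent deleted directions. Define
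\[ \kappa:=(1-\rho_*-\rho)(1-\rho/\beta),\qquad \tau_0^2:=\lim \operatorname{tr}(\Lambda)/n . \]
Thus $\tau_0$ is the typical magnitude of an entry of $L$.

\subsection{Main results}
Let $z\sim N(0,I_B)$ be independent of $s$. For a random vector $f\in\R^B$, let
\[ \cor(f):=\frac{(\E\langle z,f\rangle)^2}{B\,\E\|f\|^2} \]
be its squared correlation with $z$. Define
\[ I_S(\tau):=\sup_\xi\ \cor\big(\xi(z+s/\tau)\big),\qquad I_*:=\min\Big\{1-\delta,\ \inf_{0<\tau\le\tau_0}I_S(\tau)\Big\}. \]
The supremum is over bounded Lipschitz maps $\xi:\R^B\to\R^B$ that commute with signed permutations. So $I_S(\tau)$ is the Fisher information per coordinate of $z+s/\tau$.

\begin{theorem}\label{main}
Assume Models \ref{outl} and \ref{data}, and $I_*+\kappa>1$. Then the parameters of Algorithm \ref{alg} can be chosen, independently of $n$, so that the following holds with probability at least $1-Ce^{-cn}$. For every $W$ with $\|W\|_F\le c\sqrt n$, the output $\hat L$ satisfies
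\[ \sqrt n\,\|\hat L-L\|_*+\|\hat L-L\|_1\le C\|W\|_1 . \]
In particular, $L$ and $S$ are recovered exactly when $W=0$.
\end{theorem}

\begin{corollary}\label{cases}
The condition $I_*+\kappa>1$ holds in each of the following cases.
\begin{enumerate}
\item (Persistent outliers) $(1-\delta)(1-2/B)>1-\kappa$. It suffices that $\delta\le\kappa-2/B$.
\item (Large outliers) $\delta<\kappa$, and every nonzero segment has norm at least $A\tau_0$, for a constant $A=A(\delta,\kappa,B)$.
\item (Neither assumption) $\Delta(\delta)<\kappa$, where $\Delta(\delta):=\inf_{t>0}\{\delta(1+t^2)+(1-\delta)\E(|z_1|-t)_+^2\}$.
\end{enumerate}
\end{corollary}

\begin{theorem}[Converse]\label{converse}
Assume Models \ref{outl} and \ref{data}, with $W=0$ and $\Lambda$ nonsingular. Suppose that nonzero segments have a density on $\R^B$. If $\delta>\kappa$, every estimator equals $L$ with probability at most $Ce^{-cn}$, even if it is given $P_*$ and the support of $S$.
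\end{theorem}

Now consider $J$ consecutive windows, with the subspace change model of \cite{zlv}. At the start of each window the previous basis is rotated, some columns are deleted, and orthogonal new columns are added. Take any deterministic sequence of this kind and multiply it by one uniformly random orthogonal matrix.

\begin{corollary}[Online RPCA]\label{online}
Suppose that each window satisfies the assumptions of Theorem \ref{main}, with the same $\Lambda$, the same outlier law, and $W=0$. Suppose the initial subspace is known. Run Algorithm \ref{alg} on each window, taking for $P_*$ a basis of the range of the previous output. With probability at least $1-JCe^{-cn}$, every $\ell_t$, every $x_t$ and every subspace is recovered exactly, with a delay of at most $\alpha$ frames.
\end{corollary}

\subsection{Discussion}
{\bf Bounds on rank and sparsity. } For a square matrix of rank $n/10$, the limit is $81\%$ outliers. Case 1 corrects $79\%$ when $B=25$. Case 3 corrects about $47\%$ when $B=1$, for every outlier law in Model \ref{outl}. For comparison, the convex threshold in the rotated model of \cite{mt,almt} is about $30\%$. The function $\Delta$ is the usual $l_1$ phase transition curve \cite{djm}.

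{\bf Online versus batch. } Let $r=r_*+r_\new$. The batch limit is $(1-r/n)(1-r/\alpha)$, and the online limit is $(1-r/n)(1-r_\new/\alpha)$. The difference is the value of knowing the previous subspace. Outlier-free training data are not needed if Theorem \ref{main} applies with $r_*=0$ to an initial window.

{\bf Other assumptions. } The price of sharpness is a more specific model than that of \cite{zlv}. The subspace is random, the outlier values are symmetric, and supports and subspaces change on known time grids. The algorithm parameters depend on the outlier law and the limiting spectra. The constants are not explicit. For fixed $B$ and small outliers, a gap to $\kappa$ remains.

\section{The algorithm}\label{algo}
Let $\Phi=I-P_*P_*'$. For a small constant $c_0$ and a large constant $c_1$, put
\[ \chi(s)=\min(s/c_0,1),\qquad \cB(R)=\Phi\,\clip_{c_1}(R/\sqrt n). \]

\begin{algorithm}[h]
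\caption{Two-stage RPCA}\label{alg}
{\bf Parameters}: $K,h,\eta,c_0,c_1$, and $(\xi_k,\phi_k,\tau_k,d_k,e_k)_{k\le K}$. {\bf Inputs}: $M$, $P_*$.
\begin{enumerate}
\item For each segment, draw an independent $v\sim\mathrm{Unif}(0,1)$. Give its entries the weight $\omega=\min\{1,v/h,(1-v)/h\}$.
\item {\bf Stage 1.} Set $\hat L_0=0$. For $k=0,\dots,K$, with $\xi_k$ applied to each segment, compute
\[ R_k=\hat L_k+\frac{\tau_k}{d_k}\,\omega\,\xi_k\Big(\frac{M-\hat L_k}{\tau_k}\Big),\qquad \hat L_{k+1}=R_k-\frac{\sqrt n}{e_k}\,\phi_k(\cB(R_k)). \]
\item {\bf Stage 2.} Set $Y=\sqrt n\,\chi(\cB(R_K))$ and $\lambda_{it}=(1-|M-\hat L_K|_{it}/\eta)_+$. Output a minimizer $\hat L$ of
\begin{equation}\label{prog}
\mathcal F(\tilde L)=\sqrt n\,\|\Phi\tilde L\|_*-\langle Y,\tilde L\rangle+\sum_{i,t}\lambda_{it}|M-\tilde L|_{it}.
\end{equation}
\end{enumerate}
\end{algorithm}

Stage 1 alternately estimates its own error from the sparse structure and from the low-rank structure, and subtracts the estimate. The constants $d_k,e_k$ make each new error uncorrelated with the previous one. The weights $\omega$ and the clipping serve only to make the iterates Lipschitz functions of Gaussian variables.

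Stage 2 is modified-PCP with two corrections. The matrix $Y$ cancels the first-order cost of the signal's singular values, and the weights $\lambda_{it}$ switch off the detected outliers. The total cost is a constant number of SVDs and one semidefinite program of polynomial size.

\section{Proof Outline for Theorem \ref{main}}\label{outline}
Let $Z_k=L-\hat L_k$ and $X_k=L-R_k$, with entry variances $\tau_k^2$ and $\sigma_k^2$.
\begin{enumerate}
\item The entries of $Z_k$ are asymptotically Gaussian and independent of the outliers at the same position. Spectral functions treat $X_k$ as a Gaussian matrix independent of $L$ (Lemma \ref{ge}).
\item Each half-step therefore multiplies the variance by $1/I-1$, where $I$ is the squared correlation it achieves. The sparse step achieves nearly $I_*$, and the spectral step nearly $\kappa$ (Lemma \ref{fisher}). The product of the two factors is below one when $I_*+\kappa>1$.
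\item After a constant number of steps, the remaining errors have a negligible effect on \eqref{prog} (Lemma \ref{negl}).
\item Without these errors, \eqref{prog} grows linearly in every direction away from $L$ (Lemma \ref{inj}).
\end{enumerate}

\subsection{Novelty in proof techniques}
There is no dense random sensing matrix to condition on. For step 1 we instead expand the iterates in graph matrices \cite{amp}. Such expansions are used for vector iterations in \cite{jp}, and free independence of a family of graph matrices is used in \cite{px}. We need two product rules together: matrix products join graphs in series, and entrywise products join them in parallel.

Step 1 controls only averages, so it cannot see a single bad row or direction. Steps 3 and 4 close this gap. They show that the bad directions have small Gaussian width, and then eliminate them using a small reserve of clean segments.

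\section{Proof of the main results}\label{pf}

\subsection{Definitions}\label{defs}
Let $U,V$ contain the left and right singular vectors of $\Phi L$. Define
\[ \Pi_1=\Phi-P_\new P_\new',\qquad \Pi_2=I-VV'. \]
These are independent, uniformly distributed projections. The product of their relative ranks tends to $\kappa$. Define also
\begin{gather*}
N(H)=\sqrt n\,\|\Pi_1H\Pi_2\|_*+\sum_{\text{clean segments}}\|H_\seg\|_1,\\
\tn H=\sqrt n\,\|H\|_*+\|H\|_1,\qquad \|E\|_\sharp=\sup_{\tn H\le1}\langle|E|,|H|\rangle .
\end{gather*}
Note that $\|E\|_\sharp\le\|E\|_F/\sqrt n$.

For sequences of random matrices, $\ip XY$ is the limit of $\E\langle X,Y\rangle$ divided by the number of entries. Likewise $\av X^2$ is the limit superior of the normalized $\E\|X\|_F^2$. The $b$-th \emph{slice} $X^{(b)}$ is the $n\times(\alpha/B)$ matrix formed by the $b$-th entry of each segment. We call $X$ \emph{white with variance $\sigma^2$} if $\ip{X^{(b)}}{X^{(l)}}=\sigma^2\mathbf 1\{b=l\}$.

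{\em Gaussian representation of the data. } Let $A_1,A_2$ be independent standard Gaussian matrices of sizes $n\times(r_*+r_\new)$ and $(r_*+r_\new)\times\alpha$. Realize $[P_*\ P_\new]$ as the polar factor of $A_1$, and $L=[P_*\ P_\new]\Lambda^{1/2}A_2$. By (F2), for small $c_0$ and large $c_1$, the following event $\mathcal E$ has probability at least $1-Ce^{-cn}$: the nonzero singular values of $A_1$ and $\Phi L$ exceed $2c_0\sqrt n$, and $\|A_2\|\le c_1\sqrt n$.

On $\mathcal E$, nothing changes if we replace the polar factor by $\chi(A_1/\sqrt n)$, $A_2$ by $\sqrt n\clip_{c_1}(A_2/\sqrt n)$, and $UV'$ by $\chi(\Phi L/\sqrt n)$. Make these replacements, and write $\Pi_2=I-(UV')'UV'$. By (F1), the matrices $L$, $\sqrt n\Phi$, $\sqrt nUV'$ and $\sqrt n\Pi_i$ are then $C$-Lipschitz in $(A_1,A_2)$, with operator norms at most $C\sqrt n$. All Lipschitz statements below refer to these versions.

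{\em Gaussian representation of the outliers. } Give each segment an independent standard Gaussian vector $g=(g_0,g_1)$. Split $(0,1)$ into intervals whose lengths are the weights of the mixture components of $s$, including the component $s=0$. The interval containing the normal distribution function of $g_0$ selects the component, and $g_1$ generates $s$ within it. The relative position inside the interval is uniform and independent of $s$, so it can serve as $v$. The weight $\omega$ then vanishes wherever the component changes. Hence, for bounded Lipschitz $\xi$,
\begin{equation}\label{lipstep}
(y,g)\mapsto\tau\,\omega\,\xi\big((y+s)/\tau\big)\ \text{ is Lipschitz, uniformly in }\tau\le\tau_0 .
\end{equation}

\subsection{Main lemmas}
\begin{lem}[Gaussian equivalence]\label{ge}
On a suitable probability space, there are two linear spaces $\cZ,\cX$ of sequences of random $n\times\alpha$ matrices, orthogonal under $\ip\cdot\cdot$, with the following properties.
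\begin{enumerate}
\item $L$, $\sqrt nUV'$ and $G$ belong to $\cZ$. If $Z\in\cZ$, a uniformly chosen entry of $Z^{(b)}$ converges in law to $N(0,\av{Z^{(b)}}^2)$.
\item Let $Z\in\cZ$ be white with variance $\tau^2>0$. Let $f(z,g)\in\R^B$ be Lipschitz, with the law of $(z,f)$ invariant under simultaneous signed permutations, and let $d:=\E\langle z,f\rangle/B\neq0$. Apply $f$ to each segment. Then $Z-(\tau/d)f(Z/\tau,g)$ belongs to $\cX$ and is white with variance $\tau^2(1/\cor(f)-1)$.
\item Let $X\in\cX$ be white with variance $\sigma^2>0$. For Lipschitz $\phi$, let $F(X)$ be $-\sqrt n\,\phi(\cB(L-X))$ or $\sqrt n\,\Pi_1\phi(X/\sqrt n)\Pi_2$. Put
\[ e=\ip{F(\sigma G)}{G}/\sigma,\qquad I=\ip{F(\sigma G)}{G}^2/\av{F(\sigma G)}^2 . \]
Then $F(X)-eX\in\cZ$. If $e\ne0$, then $X-F(X)/e$ is white with variance $\sigma^2(1/I-1)$.
\end{enumerate}
\end{lem}

\begin{lem}[The spectral step attains $\kappa$]\label{fisher}
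Let $F_\phi=\sqrt n\,\phi(\Phi(L+\sigma G)/\sqrt n)$. For every $\sigma>0$, the supremum of $\ip{F_\phi}{G}^2/\av{F_\phi}^2$ over Lipschitz $\phi$ is at least $\kappa$.
\end{lem}

\begin{lem}[Small Lipschitz errors are negligible]\label{negl}
Fix $\Gamma,\eps>0$ and $p\le1/2$. Let the $n\times\alpha$ matrix $E$ be a $\Gamma$-Lipschitz function of a standard Gaussian vector, with $\Pr(|E_{it}|>\eps)\le p$ for all $i,t$. Then
\[ \E\|E\|_\sharp\le2\eps+C\Gamma\sqrt p+o(1),\qquad \Pr\big(\|E\|_\sharp>\E\|E\|_\sharp+\eps\big)\le e^{-n\eps^2/2\Gamma^2}, \]
where $C$ depends only on $\beta$.
\end{lem}

\begin{lem}[Injectivity up to the limit]\label{inj}
If $\delta<\kappa$, there is $c_2>0$ such that, with probability at least $1-Ce^{-cn}$, $N(H)\ge c_2\tn H$ for all $H$.
\end{lem}

\subsection{Proofs of the theorems and corollaries}
\begin{proof}[Proof of Theorem \ref{main}]
In the first two steps, $W=0$.

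{\em Step 1: choice of parameters.} Fix $\eps_0>0$ with $I_*+\kappa-2\eps_0>1$. Then
\[ q^2:=\Big(\frac1{I_*-\eps_0}-1\Big)\Big(\frac1{\kappa-\eps_0}-1\Big)<1 . \]
Choose $h$ so that $(\E\omega)^2/\E\omega^2\ge1-\eps_0/2$. Take $c_1$ so large that $\|L+\sigma G\|\le c_1\sqrt n$ with probability $1-Ce^{-cn}$ for all $\sigma^2\le\tau_0^2/(I_*-\eps_0)$. The clipping in $\cB$ then does not affect the Gaussian limits below.

The matrix $Z_0=L\in\cZ$ is white with variance $\tau_0^2$. Suppose that $Z_k\in\cZ$ is white with variance $\tau_k^2\in(0,\tau_0^2]$. Choose $\xi_k$ so that $f=\omega\xi_k(z+s/\tau_k)$ has $\cor(f)\ge I_*-\eps_0$, and let $d_k$ be the corresponding $d$. By Lemma \ref{ge}(2), $X_k\in\cX$ is white, with some variance $\sigma_k^2$. This is positive because $f$ is bounded.

By Lemma \ref{fisher}, choose $\phi_k$ with $I\ge\kappa-\eps_0$, perturbing it if necessary so that $I<1$. Let $e_k$ be the corresponding $e$. By Lemma \ref{ge}(3), $Z_{k+1}\in\cZ$ is white and $0<\tau_{k+1}\le q\tau_k$. Thus $\tau_k,\sigma_k\le Cq^k$.

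For all large $k$ we can use two fixed functions.
\begin{itemize}
\item Let $\xi^\circ(y)=y\min\{1,(2-\|y\|/t)_+\}$. As $\tau\to0$, $\xi^\circ(z+s/\tau)\to\xi^\circ(z)\mathbf 1\{s=0\}$ boundedly. For large fixed $t$, the squared correlation of this limit is arbitrarily close to $1-\delta\ge I_*$.
\item Let $\phi^\circ(s)=\min\{s,(c_0-s)_+\}$. For small $\sigma$, $F_{\phi^\circ}$ is the residual of the best rank-$r_\new$ approximation of $\Phi(L+\sigma G)$. The singular subspaces move by $O(\sigma)$, by the $\sin\theta$ theorem. So $F_{\phi^\circ}=\sigma\Pi_1G\Pi_2+O(\sigma^2\sqrt n)$ in operator norm, outside an event of exponentially small probability. Both $I$ and $e$ therefore tend to $\kappa$ as $\sigma\to0$.
\end{itemize}
With these choices $d_k$ and $e_k$ have positive limits. By \eqref{lipstep} and (F1), each step has a Lipschitz constant bounded independently of $k$. Hence $Z_K$ and $E_K:=Y-\sqrt nUV'$ are $C^K$-Lipschitz functions of the underlying Gaussian variables.

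{\em Step 2: the errors are negligible.} By Lemma \ref{ge}, $E_K=eX_K+Z$ for a scalar $e$ and some $Z\in\cZ$. By (F1), $\av{E_K}\le\sigma_K/c_0$. Orthogonality gives $|e|\le1/c_0$ and $\av Z\le\sigma_K/c_0$. Also $|X_K|\le|Z_K|+C\tau_K$ entrywise.

By symmetry, all entries of $E_K$ have the same law, as do those of $Z_K$. So Lemma \ref{ge}(1) shows that, for fixed $\eps$, large $K$ and then large $n$, each of these entries exceeds $\eps$ in magnitude with probability at most
\[ p_K=C\exp(-c\eps^2q^{-2K}). \]
Since $C^K\sqrt{p_K}\to0$, Lemma \ref{negl} makes $\|Z_K\|_\sharp$ and $\|E_K\|_\sharp$ smaller than any prescribed constant. This holds with probability $1-Ce^{-cn}$ once $K$ is a large enough constant.

Let $T$ be the indicator matrix of the entries with $0<|S_{it}|<\eta$. In each slice its entries are iid. They can be written as $\mathbf 1\{g>t\}\le(g-t+1)_+$ with $g\sim N(0,1)$, where $t\to\infty$ as $\eta\to0$. Lemma \ref{negl} with $\Gamma=1$, applied to each slice, shows that $\|T\|_\sharp$ is also arbitrarily small when $\eta$ is small.

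We have $\delta\le1-I_*<\kappa$, so Lemma \ref{inj} applies. Fix $\eta$, and then $K$, so that with probability $1-Ce^{-cn}$
\[ \|E_K\|_\sharp+\|T\|_\sharp+\|Z_K\|_\sharp/\eta\le c_2/4 . \]

{\em Step 3: the convex program.} Stage 1 is Lipschitz in $M$. So noise $W$ changes $E_K$ and $Z_K$ by at most $C\|W\|_F/\sqrt n$ in $\|\cdot\|_\sharp$. If $\|W\|_F\le c\sqrt n$, the noisy iterates therefore satisfy
\[ \|E_K\|_\sharp+\|T\|_\sharp+\|Z_K+W\|_\sharp/\eta\le c_2/2 . \]
The subgradient inequality for the nuclear norm gives
\[ \|\Phi(L+H)\|_*\ge\|\Phi L\|_*+\langle UV',H\rangle+\|\Pi_1H\Pi_2\|_* . \]
Since $M-\hat L_K=S+Z_K+W$, the weight $\lambda_{it}$ is within $|Z_K+W|_{it}/\eta$ of $(1-|S_{it}|/\eta)_+$. The latter equals $1$ if $S_{it}=0$, and is at most $T_{it}$ otherwise. Hence
\begin{align*}
\mathcal F(L+H)-\mathcal F(L)&\ge N(H)-\big\langle|E_K|+T+|Z_K+W|/\eta,\ |H|\big\rangle-2\|W\|_1\\
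&\ge(c_2/2)\tn H-2\|W\|_1 .
\end{align*}
So a minimizer exists, and every minimizer satisfies $\tn{\hat L-L}\le4\|W\|_1/c_2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cases}]
Each case implies $\delta<\kappa$, so it suffices to bound $I_S$. Put $y=z+s/\tau$.

1) Here $B\ge3$. Take $\xi(y)=y/(\eps+\|y\|^2)$ and let $u=\E(\eps+\|y\|^2)^{-1}$. Gaussian integration by parts gives $\E\langle z,\xi\rangle\ge(B-2)u$, while $\E\|\xi\|^2\le u$. So $I_S(\tau)\ge(B-2)^2u/B$. As $\eps\to0$, the limit of $u$ is at least $(1-\delta)\E\|z\|^{-2}=(1-\delta)/(B-2)$.

2) Use $\xi^\circ$. The convergence in Step 1 is uniform as the smallest nonzero value of $\|s\|/\tau$ tends to infinity.

3) Let $\xi$ truncate each coordinate to $[-t,t]$. Then $z-\xi(y)$ is the error of soft thresholding. Its mean square per coordinate is $\E(|z_1|-t)_+^2$ on clean segments and at most $1+t^2$ elsewhere \cite{djm}. Now use $\cor(f)\ge1-\E\|z-f\|^2/B$.
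\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Condition on $P_*$, on the support $\Omega$ of $S$, and on any randomness of the estimator. Then $(L,S)$ has a density on a smooth semialgebraic manifold of dimension
\[ n\alpha-(n-r_*-r_\new)(\alpha-r_\new)+|\Omega| . \]
With probability $1-Ce^{-cn}$ this exceeds $n\alpha$. Outside a null set, the map $(L,S)\mapsto L+S$ then has locally constant rank and fibers of positive dimension. The set on which the estimator is correct meets each fiber at most once. It is null by Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{online}]
Apply Theorem \ref{main} to each window with the true previous subspace, and take a union bound. The columns of $L$ almost surely span the current subspace. So, by induction, each window receives the true previous subspace.
\end{proof}

\section{Proof of the Gaussian equivalence lemma}\label{pfge}
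Let $G^0,G^1$ be independent copies of $G$. We may assume that the diagonals of $\Lambda_*$ and $\Lambda_\new$ are each sorted. Realize $[P_*\ P_\new]$ as the leading left singular vectors of $G^0$. Put $L=\Sigma^{1/2}G^1$, where $\Sigma=[P_*\ P_\new]\Lambda[P_*\ P_\new]'$.

We work with slices, so the row indices are $1,\dots,n$ and the column indices are $1,\dots,\alpha/B$. Let $\zeta_{ij}$ collect the $(i,j)$ segments of $G^0,G^1,G$ and the vector $g$ of that segment. The $\zeta_{ij}$ are iid standard Gaussian vectors.

\subsection{Diagrams}
A \emph{diagram} $\sD$ is a finite simple bipartite graph on row and column vertices, with an ordered pair of distinct roots. Only roots may be isolated. Each edge $e$ carries a nonconstant member $h_e$ of the orthonormal product Hermite basis. Let $n_v$ be the number of indices of the type of $v$. Define
\[ M_\sD(i,j)=\prod_{v\text{ nonroot}}n_v^{-1/2}\ \sum_\varphi\ \prod_eh_e(\zeta_{\varphi(e)}). \]
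The sum is over injective, type-preserving labellings $\varphi$ that send the roots to $i,j$. By Hermite orthogonality, $\ip{M_\sD}{M_{\tilde\sD}}=\iso(\sD,\tilde\sD)$, the number of isomorphisms preserving roots, types and edge labels. By (F5), the entries of $M_\sD$ are bounded in every $L^p$.

A diagram is \emph{prime} if it is connected, has no cut vertex, and has roots of opposite types. A \emph{chain} $\sC=\sC_1\cdots\sC_k$ joins primes in series, gluing the second root of each to the first root of the next. The primes are determined by the chain, since they are its blocks. The chain is \emph{long} if $k\ge2$.

Call a diagram \emph{linear} if it is a single edge labelled by a coordinate of $G^0$, $G^1$ or $G$. Define the two spaces as follows, with closures taken in $\av\cdot$.
\begin{itemize}
\item $Z\in\cZ$ if each slice is in the closed span of the long chains and the linear diagrams.
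\item $X\in\cX$ if each slice is in the closed span of the primes that are not linear.
\end{itemize}
These spaces are orthogonal.

\begin{lem}[cf.\ \cite{amp}]\label{normb}
If $\sD$ is connected, then $\|M_\sD\|$ is $n^{1/2+o(1)}$ or smaller in every $L^p$.
\end{lem}
\begin{proof}
Colour each index by a uniformly random vertex of $\sD$ of its type. Then $M_\sD$ is a constant multiple of the average of matrices $\bar M$, in which each vertex uses only indices of its own colour. In a nonzero term of $\E\operatorname{tr}(\bar M\bar M')^k$, every index pair that occurs does so at least twice.

Fix a path with $l$ edges between the roots, and let $u$ be the number of nonroot vertices. The images of the path form a closed walk of $2kl$ steps. Because of the colouring, each edge of this walk is repeated within the walk. So it visits at most $kl+1$ indices. Each of the other $u-l+1$ vertices takes at most $k$ values. The expected trace is thus $O(n^{kl+1+k(u-l+1)-ku})=O(n^{k+1})$. Take $k$ large.
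\end{proof}

\subsection{Two product rules}
Write $\approx$ for equality up to an error whose Frobenius norm, divided by $n$, is $O(n^{-1/2})$ in every $L^p$. Let $\circ$ denote the entrywise product. Let $\parallel$ denote parallel composition, which glues first roots together and second roots together.

\begin{lem}\label{rules}
\begin{enumerate}
\item Let $\sD$ be prime with roots $(a,c)$, and let $\sC=\sC_1\cdots\sC_k$ have roots $(c,b)$. Let $\sD'$ be $\sD$ with its roots exchanged. Then
\[ n_c^{-1/2}M_\sD M_\sC\approx M_{\sD\sC}+\sqrt{n_c/n_a}\,\iso(\sD',\sC_1)\,M_{\sC_2\cdots\sC_k}, \]
where the empty chain stands for $\sqrt{n_a}\,I$.
\item Let $\sC,\sC^1,\dots,\sC^k$ be long chains from a row root to a column root, and let $\sD=\sC^1\parallel\dots\parallel\sC^k$. Then
\[ M_\sC\circ M_\sD\approx M_{\sC\parallel\sD}+\sum_l\iso(\sC,\sC^l)\,M_{\sD\text{ without }\sC^l}, \]
where the empty parallel composition stands for the all-ones matrix.
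\end{enumerate}
\end{lem}
\begin{proof}
In either product, group the terms by the matching that records which unglued vertices of the two factors receive the same index. On each doubled edge, expand the product of the two labels in the Hermite basis. The constant term deletes the edge. Its coefficient is $1$ if the labels agree and $0$ otherwise.

A nonroot vertex \emph{vanishes} if all its edges are deleted. Its neighbours must then be common to both factors. A matched pair that does not vanish is a \emph{defect}; this includes every pair that contains a root. Each term is a multiple of the matrix of the diagram left after removing the vanished vertices. In its coefficient, a vanished pair contributes $1+O(1/n)$ and a defect contributes $O(n^{-1/2})$. In part 1, the vertex $c$ contributes $\sqrt{n_c}(1+O(1/n))$ if it vanishes, and $1$ otherwise.

1) First let $a$ and $b$ receive different indices. Suppose that $c$ does not vanish. Only terms without defects matter. In these, the matched vertices are closed under adjacency in $\sD-c$. This graph is connected and contains the unmatched vertex $a$. So nothing is matched, and the term is $M_{\sD\sC}$.

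Suppose that $c$ vanishes. Since $\sD$ is connected and $a$ does not vanish, there is a defect. Only terms with exactly one defect $d$ matter. The vanished set is closed under adjacency in the connected graph $\sD-d$, so it is all of $\sD-d$. This forces $d=a$. Thus $\sD$ is matched, with equal labels, to a subgraph of $\sC$ that contains $c$, has no cut vertex, and meets the rest of $\sC$ only at $d$. That subgraph is $\sC_1$, and we obtain the second term.

If $a$ and $b$ receive the same index, regard them as glued. Terms of order one on the diagonal are negligible. A larger term needs $c$ to vanish with no defects. Since $\sD-a$ and $\sC-b$ are connected, this means $\sC\cong\sD'$. It gives the second term for $k=1$.

2) Only terms without defects matter. A long chain has no edge between its roots, and it stays connected when both roots are removed. So either nothing is matched, or $\sC$ is matched isomorphically to one $\sC^l$ and both vanish.
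\end{proof}

\subsection{Proof of Lemma \ref{ge}}
All the maps involved are Lipschitz. So we may assume that the slices of the input are finite combinations of diagrams. A small linear correction keeps such an approximation white.

{\em The entrywise step.} Take finitely many nonisomorphic long chains, and normalize their matrices to variance one. Lemma \ref{rules}(2) is the three-term recursion of the Hermite polynomials. Hence a product Hermite polynomial of these matrices, applied entrywise, is $\approx$ a multiple of the corresponding parallel composition. By (F5), the errors stay negligible under entrywise products. Multiplying by a nonconstant $h(\zeta_{ij})$ adds an edge between the roots.

Every diagram with an edge has mean zero. So the $(i,j)$ entries of the chains, together with $\zeta_{ij}$, converge in all moments to independent standard Gaussians. This proves the distributional claim in part 1. It also shows that a segment of $(Z/\tau,g)$ converges to an independent pair $(z,g)$.

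Expand $z-f(z,g)/d$ in Hermite polynomials of these limiting Gaussians. By symmetry, $\E f=0$ and $\E fz'=dI$. So the function has mean zero and is uncorrelated with $z$. Each chain variable and each linear diagram is, in the limit, a linear function of $z$ plus a Gaussian independent of $(z,g)$. The expansion therefore has no constant term and no linear term in these variables.

Each remaining term corresponds to a single edge that is not linear, or to a parallel composition of at least two pieces. Such diagrams are prime. Truncating the expansion, and using the convergence of moments, shows that the output is in $\cX$. Its Gram matrix is $\tau^2$ times the covariance of $z-f/d$. By symmetry this is $\tau^2(1/\cor(f)-1)I$.

{\em The spectral step.} Call the slices of $X,G^0,G^1$ and their transposes \emph{letters}. They are combinations of primes. Define chains of letters by multilinearity. By Lemma \ref{rules}(1), every normalized product of letters is asymptotically a combination of chains of letters. Lemma \ref{normb} keeps the errors negligible under further products.

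The coefficients in this combination depend only on $\beta$, $B$ and the Gram matrix of the letters. So do the inner products of the chains. This Gram matrix is unchanged when $X$ is replaced by $\sigma G$. We conclude two things about polynomials in $X/\sqrt n$, $G^0/\sqrt n$, $G^1/\sqrt n$ and their transposes.
\begin{itemize}
\item[(i)] All limiting moments of their slices are the same as with $\sigma G$ in place of $X$. In particular, their mean singular value laws converge, with all moments, to compactly supported limits.
\item[(ii)] If such a polynomial is $n\times\alpha$, then $\sqrt n$ times it is an element of $\cZ$ plus a matrix whose slices are combinations of the slices of $X$.
\end{itemize}

Call a matrix \emph{approximable} if it is a limit of these polynomials in the seminorm $\av{\sqrt n\,\cdot\,}$. This class is closed under Lipschitz spectral functions, by (F1), (i) and approximation of $\phi$ by odd polynomials. It is also closed under multiplication by an approximable matrix of bounded operator norm. Indeed, by (i), a polynomial differs from its clipped version by $o(1)$ in every normalized Schatten norm, so the two factors can be replaced by polynomials one after the other.

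The matrices $\Sigma^{1/2}$, $\Phi$ and $\Pi_1$ are approximable. They are diagonal in the eigenbasis of $G^0G^{0\prime}/n$, their eigenvalue profiles converge, and the Marchenko--Pastur law has no atoms away from zero. It follows that $L/\sqrt n$, $UV'$, $\Pi_2$ and $F(X)/\sqrt n$ are approximable. The same approximating polynomials work with $\sigma G$ in place of $X$.

Thus (ii) holds for $F(X)$, and the Gram matrix of the slices of $F(X)$ and $X$ has its Gaussian value. In the Gaussian model, invariance under right rotations shows that $F$ is white and that its cross Gram matrix with $X$ is $e\sigma^2I$. Hence $F(X)-eX\in\cZ$. The matrix $X-F(X)/e$ is white, with variance $\av F^2/e^2-\sigma^2=\sigma^2(1/I-1)$. Finally, $L$ and $UV'$ do not involve $X$, so (ii) gives the rest of part 1. \qed

\section{Proof of the spectral information lemma}\label{pffisher}
Notation in this section is local. We write the best correlation as an integral of the limiting singular value density. We then show that its main term cannot decrease when rows and columns carrying signal are added to a pure noise matrix.

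\subsection{The limiting density}
Rescale so that $\sigma=1$, and restrict to the range of $\Phi$. Up to transposition, the matrix has asymptotic size $bn\times(a+b)n$, where $b=\min(1-\rho_*,\beta)$ and $a=|1-\rho_*-\beta|$. Put $m=b-\rho>0$, so that $m(m+a)=\beta\kappa$.

Divide the matrices by $\sqrt n$, and give each singular value mass $1/n$. The squared singular values of the signal converge to a compactly supported measure $\mu=m\delta_0+\mu_+$. Let $\nu$ be the limit for the singular values of signal plus noise. For $\Im s>0$, define
\[ g=\int\frac{s\,d\nu(t)}{s^2-t^2}=p-iy,\qquad \omega_2=s-g,\qquad\omega_1=\omega_2-\frac as,\qquad \omega=\omega_1\omega_2 . \]
In this notation, the theorem of Dozier and Silverstein \cite{ds} states that $\nu$ exists and
\begin{equation}\label{ds}
g=\int v_1\,d\mu,\qquad\text{where }\ v_1(x)=\frac{\omega_2}{\omega-x},\quad v_2(x)=\frac{\sqrt x}{\omega-x}.
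\end{equation}
We also use \eqref{ds} with $\mu$ replaced by $m\delta_0+\theta\mu_+$, for $0\le\theta\le1$ and the same $a$. This amounts to keeping only a fraction $\theta$ of the rows and columns that carry signal. By interlacing, $g$ is continuous in $\theta$.

The imaginary part of \eqref{ds} reads $y=\int(|v_1|^2\Im\omega_1+|v_2|^2\Im\omega_2)\,d\mu$. Since $\Im\omega_i\ge y$,
\begin{equation}\label{unit}
\int(|v_1|^2+|v_2|^2)\,d\mu\le1 .
\end{equation}
So $|g|\le\sqrt b$, and $\nu$ has the bounded density $2y/\pi$ on $(0,\infty)$.

The derivative in $g$ of the right side of \eqref{ds} is $\int(v_1^2+v_2^2)\,d\mu$. By \eqref{unit},
\[ \Re\Big(1-\int(v_1^2+v_2^2)\,d\mu\Big)\ge2\int(\Im v_1)^2d\mu\ge2y^2/b . \]
Also $|v_1|\le1/y$. The implicit function theorem gives $|\partial_sg|+|\partial_\theta g|\le C/y^3$, away from $s=0$ if $a>0$. Hence $y$ is jointly continuous in $(s,\theta)$ up to the real axis, and $g$ is smooth there wherever $y>0$.

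For real $s>0$ with $y>0$, put $u=s-p-a/(2s)$. Then
\begin{equation}\label{omega}
\omega=(u+iy)^2-a^2/(4s^2).
\end{equation}
By \eqref{ds}, $\int(\omega-x)^{-1}d\mu=s/\omega_2-1$, which has negative imaginary part. So $\Im\omega>0$, that is, $u>0$. When $a>0$, this keeps the support of $\nu$ away from zero, uniformly in $\theta$.

\subsection{A formula for the best correlation}
Let $\phi$ be smooth and compactly supported in $(0,\infty)$. Then $\beta\av{F_\phi}^2=\int\phi^2d\nu$. For an $n_1\times n_2$ matrix with singular values $s_i$, the map $A\mapsto\phi(A)$ has divergence \cite{cst}
\[ \sum_i\Big(\phi'(s_i)+|n_1-n_2|\frac{\phi(s_i)}{s_i}\Big)+\sum_{i\ne j}\frac{s_i\phi(s_i)-s_j\phi(s_j)}{s_i^2-s_j^2}. \]
Gaussian integration by parts therefore gives
\begin{equation}\label{stein}
\beta\ip{F_\phi}{G}=a\int\frac{\phi}{s}\,d\nu+\iint\frac{s\phi(s)-t\phi(t)}{s^2-t^2}\,d\nu\,d\nu=\int\phi\,\Big(\frac as+2p\Big)d\nu .
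\end{equation}
Such $\phi$ are dense in $L^2(\nu)$. So the supremum in Lemma \ref{fisher} is $\beta^{-1}\int(a/s+2p)^2d\nu$.

The cross term vanishes: if $a>0$, take $\phi=1/s$ on the support of $\nu$ in \eqref{stein} to get $\int(p/s)\,d\nu=0$. Next, $g$ is bounded and analytic in the upper half-plane and is $O(1/|s|)$, so $\int_\R g^3ds=0$. Its imaginary part gives $3\int p^2y\,ds=\int y^3ds$. The supremum is thus $(T_1+T_2)/\beta$, where
\[ T_1=a^2\int s^{-2}d\nu,\qquad T_2=\frac8{3\pi}\int_0^\infty y^3ds, \]
and $T_1=0$ if $a=0$. It remains to show $T_1\ge am$ and $T_2\ge m^2$.

\subsection{Bounding the two terms}
Let $a>0$ and $D=\int s^{-2}d\nu$. As $s\to0$, $g/s\to-D$ and $\omega\to-a(1+D)$. So \eqref{ds} gives
\[ \frac D{1+D}=\int\frac{d\mu(x)}{a(1+D)+x}\ge\frac m{a(1+D)} . \]
Hence $T_1\ge am$, with equality at $\theta=0$.

At $\theta=0$ the matrix is pure noise, and $\phi(s)=s$ is optimal by Cauchy--Schwarz. So $T_1+T_2=m(m+a)$ there, which means $T_2=m^2$. We now show that $T_2$ is nondecreasing in $\theta$.

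By \eqref{ds}, the expression
\[ \int\log(\omega_1\omega_2-x)\,d\mu+a\log(\omega_2/s)+(\omega_1-s)(\omega_2-s) \]
is stationary in $(\omega_1,\omega_2)$. Its total derivatives in $s$ and $\theta$ are therefore $2g$ and $\int\log(\omega-x)\,d\mu_+$. Equating the mixed derivatives gives, wherever $y>0$,
\begin{equation}\label{flow}
\partial_\theta y=-\tfrac12\partial_s\vartheta,\qquad \vartheta(s):=\int\arg(\omega(s)-x)\,d\mu_+(x).
\end{equation}

{\em Claim: if $0<s<\tilde s$ and $y(s)=y(\tilde s)>0$, then $\vartheta(s)\ge\vartheta(\tilde s)$.}

The differences $\Delta_i=\omega_i(\tilde s)-\omega_i(s)$ are real, and $\Delta_1-\Delta_2=a/s-a/\tilde s\ge0$. Let $\tilde v_i$ denote $v_i$ at $\tilde s$, and put $A_i=\int v_i\tilde v_i\,d\mu$. By \eqref{unit}, $|A_1|+|A_2|\le1$. Subtracting the two instances of \eqref{ds} gives
\[ 0<\tilde s-s=(1-A_2)\Delta_2-A_1\Delta_1 . \]
If $\Delta_1+\Delta_2\le0$, then $|\Delta_1|\le-\Delta_2$, and the right side has nonpositive real part. This is impossible, so $u(\tilde s)>u(s)$. By \eqref{omega},
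\[ \cot\arg(\omega-x)=\frac u{2y}-\frac{y^2+x+a^2/(4s^2)}{2uy}. \]
For $x\ge0$ this is nondecreasing in both $u>0$ and $s$. The claim follows.

Fix $y_0>0$. By \eqref{flow}, for almost every $\theta$,
\[ \frac d{d\theta}\int_0^\infty(y-y_0)_+ds=\frac12\sum\big(\vartheta(s)-\vartheta(\tilde s)\big), \]
where the sum is over the components $(s,\tilde s)$ of $\{y>y_0\}$. Each term is nonnegative by the claim. If $a=0$, a component may start at $s=0$. There every argument equals its maximum value $\pi$, so that term is nonnegative too.

Finally, $y^3=6\int_0^\infty y_0(y-y_0)_+dy_0$, so $T_2$ is nondecreasing in $\theta$. Hence $T_1+T_2\ge am+m^2=\beta\kappa$, which proves Lemma \ref{fisher}. \qed

\section{Proofs of the exact recovery lemmas}\label{pfexact}

\subsection{Proof of Lemma \ref{negl}}
Let $A=(|E|-2\eps)_+$ entrywise, and let $\Psi(A)=\sup_{\tn H\le1}\langle A,|H|\rangle$. Then $\|E\|_\sharp\le2\eps+\Psi(A)$. Each $A_{it}$ is $\Gamma$-Lipschitz and is zero with probability at least $1-p\ge1/2$. By (F3), $\E A_{it}^2\le C\Gamma^2$, so $\E A_{it}\le C\Gamma\sqrt p$. Hence $\Psi(\E A)\le C\Gamma\sqrt p$.

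Let $O$ be the indicator matrix of $\{|E_{it}|>2\eps\}$. Almost everywhere, the derivative of $A$ has norm at most $\Gamma$, and its range is supported on $O$. Applied to an independent Gaussian vector, it gives a Gaussian matrix whose covariance is dominated by that of $\Gamma\,O\circ\tilde G$. Here $\tilde G$ is a fresh copy of $G$. The Maurey--Pisier inequality (F3), Jensen's inequality and contraction (F4) give
\[ \E\Psi(A-\E A)\le C\Gamma\,\E\Psi(O\circ\tilde G)\le C\Gamma\,\E\sup_{\tn H\le1}\langle O\circ\tilde G,H\rangle\le C\Gamma\,\E\|O\circ\tilde G\|/\sqrt n . \]

The entries of $O$ are at most $\min\{1,(|E_{it}|-\eps)_+/\eps\}$. The Euclidean norm of any row or column of the latter matrix is $(\Gamma/\eps)$-Lipschitz, with mean at most $C\sqrt{pn}$. By (F3), the expected maximum of these norms is at most $C\sqrt{pn}+C(\Gamma/\eps)\sqrt{\log n}$. Now (F2) gives the first claim. The second follows from (F3), since $\|E\|_\sharp$ is $(\Gamma/\sqrt n)$-Lipschitz. \qed

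\subsection{Proof of Lemma \ref{inj}}
Only the set of clean segments matters here. So let a segment be clean when its own variable $g\sim N(0,1)$ exceeds $t_0$, where $\Pr(g\le t_0)=\delta$. For a small $h>0$, let $\psi(g)=\min\{1,(g-t_0)_+/h\}$. Define
\begin{align*}
N_1(H)&=\sqrt n\|\Pi_1H\Pi_2\|_*+\sum_\seg\mathbf 1\{g>t_0+2h\}\|H_\seg\|_1,\\
N_2(H)&=\sqrt n\|\Pi_1H\Pi_2\|_*+\sum_\seg\psi(g)\|H_\seg\|_1 .
\end{align*}
Then $N_1\le N_2\le N$. Fix a small $\eps>0$. The constants in Steps 1--3 do not depend on it.

{\em Step 1: the bad directions have small width.} Let $f(z,g)=\psi(g-2h)\xi^\circ(z)$. Since $\delta<\kappa$, we can choose $h$ and the cutoff of $\xi^\circ$ so that $\cor(f)+\kappa>1$. Starting from $Z_0=G$, run
\[ X_k=Z_k-\frac{\tau_k}df(Z_k/\tau_k,g),\qquad Z_{k+1}=X_k-\frac{\sqrt n}\kappa\,\Pi_1\clip_{(2+\sqrt\beta)\sigma_k}(X_k/\sqrt n)\,\Pi_2, \]
where now $\tau_k=\av{Z_k}$ and $\sigma_k=\av{X_k}$. The spectral step has $e=I=\kappa$. By Lemma \ref{ge}, $\tau_k$ and $\sigma_k$ decay geometrically, and $Z_K$ has asymptotically Gaussian entries. It is also $C^K$-Lipschitz. As in Step 2 of the proof of Theorem \ref{main}, Lemma \ref{negl} gives $\E\|Z_K\|_\sharp\le\eps$ for large $K$ and $n$.

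Summing the recursion gives $G=F_1+F_2+Z_K$. The matrix $F_1$ is supported on the segments with $g>t_0+2h$, and its entries are bounded by $C\sum_k\tau_k\le C$. On $\mathcal E$, $F_2=\Pi_1F_2\Pi_2$ and $\|F_2\|\le C\sqrt n$. So on $\mathcal E$,
\[ \langle G,H\rangle\le CN_1(H)+\|Z_K\|_\sharp\tn H\quad\text{for all }H. \]
The set $\cS=\{H:\tn H\le1,\ N_1(H)\le\eps\}$ is independent of $G$. Hence $\E[\mathbf 1_{\mathcal E}\,w(\cS)]\le C\eps$.

{\em Step 2: the reserve of clean segments.} Condition on $A_1,A_2$ and on which segments have $g>t_0+2h$. This fixes $\cS$. The variables $\psi(g)\in[0,1]$ remain independent, with means at least a constant $c_3>0$. Symmetrization and contraction (F4), applied to each slice, give
\[ \E\sup_{H\in\cS}\Big(c_3\|H\|_1-\sum_\seg\psi(g)\|H_\seg\|_1\Big)\le Cw(\cS). \]
The supremum is nonnegative, so Markov's inequality applies. With probability at least $0.9$, every $H$ with $\tn H=1$ and $N_2(H)\le\eps$ lies in the deterministic set
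\[ \cS_0=\{H:\tn H\le1,\ \|H\|_1\le C\eps\}. \]
For every $t$, $w(\cS_0)\le Ct\eps+\E\|(|G|-t)_+\|_\sharp$. By Lemma \ref{negl}, $\limsup_nw(\cS_0)\to0$ as $\eps\to0$.

{\em Step 3: the random projections.} Let $p_i$ be the relative rank of $\Pi_i$. Testing against the polar factor of $H$ shows that $\|\Pi_1H\|_*\ge\operatorname{tr}(\Pi_1(HH')^{1/2})$. The right side has mean $p_1\|H\|_*$. By (F1) and (F3), its centered increments are sub-Gaussian with parameter $C\|H-\tilde H\|_F/\sqrt n$. So (F4) gives
\[ \E\sup_{H\in\cS_0}\sqrt n\,\big(p_1\|H\|_*-\|\Pi_1H\|_*\big)\le Cw(\cS_0). \]
Apply the same bound to $\Pi_2$ and the set $\Pi_1\cS_0$, whose width is no larger. With probability at least $0.9$, every $H\in\cS_0$ with $\tn H=1$ then satisfies
\[ \sqrt n\,\|\Pi_1H\Pi_2\|_*\ge p_1p_2(1-C\eps)-Cw(\cS_0). \]
For small $\eps$ and large $n$, the right side exceeds $\eps$. Together with Step 2, this gives $\min_{\tn H=1}N_2(H)>\eps$ with probability at least $0.8$.

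{\em Step 4: concentration.} If $\tn H=1$, then $\|H\|_F\le\|H\|_*\le1/\sqrt n$. So this minimum is a $(C/\sqrt n)$-Lipschitz function of $A_1$, $A_2$ and the $g$'s. Its median is at least $\eps$. By (F3), it is at least $c_2:=\eps/2$ with probability $1-Ce^{-cn}$. \qed

\section{Conclusions}
For random subspaces of proportional dimension, RPCA can be solved exactly in polynomial time arbitrarily close to the parameter-counting bound. This holds when the outliers are either persistent or large, in both the batch and the online settings. Two questions remain open. One is whether the bound is efficiently attainable for small outliers that do not persist. The other is whether the random support model can be replaced by deterministic motion models such as those of \cite{zlv}.

\appendices
\section{Preliminaries}
\begin{itemize}
\item[(F1)] If $\phi$ is $\Gamma$-Lipschitz and $\phi(0)=0$, then $A\mapsto\phi(A)$ is $\Gamma$-Lipschitz. The map $H\mapsto(HH')^{1/2}$ is $\sqrt2$-Lipschitz \cite{bhatia}.
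\item[(F2)] The singular values of an $n_1\times n_2$ standard Gaussian matrix, $n_1\ge n_2$, lie within $\sqrt{n_2}+t$ of $\sqrt{n_1}$ with probability at least $1-2e^{-t^2/2}$ \cite{versh}. If $O$ is a fixed $0/1$ matrix whose rows and columns have Euclidean norm at most $\varsigma$, then $\E\|O\circ G\|\le C(\varsigma+\sqrt{\log n})$ \cite{bvh}.
\item[(F3)] A $\Gamma$-Lipschitz function of a standard Gaussian vector deviates from its mean, or its median, by more than $t$ in a given direction with probability at most $e^{-t^2/2\Gamma^2}$. For a uniformly random element of $SO(n)$, the bound is $2e^{-cnt^2/\Gamma^2}$ \cite{versh}. If $A$ is Lipschitz, $\Psi$ is convex, and $g,\tilde g$ are independent standard Gaussian vectors, then $\E\Psi(A(g)-\E A)\le\E\Psi(\frac\pi2DA(g)\tilde g)$ \cite{pisier}.
\item[(F4)] The expected supremum of a Gaussian or Rademacher linear process does not increase when $1$-Lipschitz maps are applied to the coordinates. Rademacher averages are at most $\sqrt{\pi/2}$ times Gaussian ones \cite{lt}. A centered process on $\cS$ whose increments are sub-Gaussian with parameter $\Gamma\|H-\tilde H\|_F$ has expected supremum at most $C\Gamma w(\cS)$ \cite{versh}.
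\item[(F5)] A polynomial $Q$ of degree $k$ in Gaussian variables satisfies $\|Q\|_{L^p}\le(p-1)^{k/2}\|Q\|_{L^2}$ for $p\ge2$ \cite{janson}.
\end{itemize}

\end{document}
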